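# Decoupling for spin systems and two-sided concentration for polynomials in the Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a random vector in $\{-1,1\}^n$ whose covariance matrix stays bounded under small external fields. We prove that every Banach-valued polynomial of $X$ is dominated by an explicit sum of decoupled Rademacher chaoses. For nondegenerate Ising models we also prove the reverse inequality. This determines all moments and tails of polynomials of any fixed degree, up to dimension-free constants. For the ferromagnet on $\mathbb Z^D$, the equivalence holds exactly off the phase transition line $\{h=0,\ \beta\ge\beta_c\}$. We also settle two problems of Adamczak, Kotowski, Polaczyk and Strzelecki. One of them asks for a Pisier inequality whose constant is independent of both the dimension and the exponent.

## 1. Introduction

### 1.1 Notation

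A function $f$ on $\{-1,1\}^n$ with values in a Banach space is identified with its multilinear extension to $\mathbb R^n$. Its degree and derivatives are those of the extension. For a random vector $\xi$ we write $\|\xi\|_p=(\mathbb E\|\xi\|^p)^{1/p}$. The Euclidean norm is $|\cdot|$. The vectors $\varepsilon,\varepsilon',\varepsilon^1,\varepsilon^2,\dots$ are uniform on $\{-1,1\}^n$, and $G$ is a standard Gaussian vector. They are independent of each other and of all other variables.

The Ising model is the probability measure
$$\mu_{J,h}(x)\propto\exp\big(\tfrac12\langle Jx,x\rangle+\langle h,x\rangle\big),\qquad x\in\{-1,1\}^n,$$
where $J$ is symmetric. The diagonal of $J$ is irrelevant, so an interaction with $\|J\|_{\rm op}\le L/2$ can be normalized to satisfy $0\le J\le L\,\mathrm{Id}$.

For a real $k$-tensor $A$ and a partition $\mathcal I=\{I_1,\dots,I_r\}$ of $[k]$, put
$$\|A\|_{\mathcal I,p}=\max_{s_1\in I_1,\dots,s_r\in I_r}\ \sup\ \sum_{\mathbf i\in[n]^k}a_{\mathbf i}\prod_{l=1}^r x^l_{\mathbf i_{I_l}} .$$
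The supremum is over arrays with $|x^l|\le\sqrt p$ such that every slice of $x^l$ obtained by fixing $i_{s_l}$ has Euclidean norm at most $1$. For a vector $a$ and $p\ge2$,
$$\|a\|_{\{1\},p}=\sup_{|x|\le\sqrt p,\ |x|_\infty\le1}\langle a,x\rangle\asymp\sum_{i\le p}a_i^*+\sqrt p\Big(\sum_{i>p}(a_i^*)^2\Big)^{1/2}\asymp\|\langle a,\varepsilon\rangle\|_p, \tag{1}$$
where $a^*$ is the decreasing rearrangement of $(|a_i|)$; see [Hi].

### 1.2 Previous results

For independent signs and $p\ge 2$,
$$\|\langle A,\varepsilon^1\otimes\dots\otimes\varepsilon^k\rangle\|_p\asymp_k\sum_{\mathcal I}\|A\|_{\mathcal I,p}. \tag{2}$$
This is due to Latała for $k=2$ [La1], to Adamczak and Latała for $k=3$ [AL], and to Meller for all $k$ in a recent preprint [Me, Corollary 1.3].

Polynomials of Ising spins were studied in [DDK, GLP, GSS1]. Under Dobrushin's condition and with bounded fields, Adamczak, Kotowski, Polaczyk and Strzelecki [AKPS] proved that a real polynomial of degree $d$ satisfies
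$$\|f(X)-\mathbb Ef(X)\|_p\le C\sum_{k=1}^d\sum_{\mathcal I}p^{|\mathcal I|/2}\,\|\mathbb E\nabla^kf(X)\|_{\mathcal I}. \tag{3}$$
Here $\|\cdot\|_{\mathcal I}$ is defined as above, but with the sole constraints $|x^l|\le1$. Later work [GSS2, APS] derived bounds of this Gaussian type from log-Sobolev and modified log-Sobolev inequalities, and the latter are now known well beyond Dobrushin's condition [CE]. To my knowledge these are the best general results.

The bound (3) is sharp for Gaussian variables [La2, AW]. It cannot be sharp for spins, since its right side is unbounded in $p$. In [AKPS], upper bounds of the form (2) were obtained for linear forms and for nonnegative definite quadratic forms.

### 1.3 Results

For a probability measure $\mu$ on $\{-1,1\}^n$, let $\mu^u(x)\propto e^{\langle u,x\rangle}\mu(x)$. Our hypothesis is bounded susceptibility under small fields: for some $\chi,\delta>0$,
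$$\operatorname{Cov}(\mu^u)\le\chi\,\mathrm{Id}\qquad\text{whenever }|u|_\infty\le\delta. \tag{S}$$
For $X\sim\mu$ define the decoupled chaoses
$$Z_k(f)=\sum_{i_1,\dots,i_k}\mathbb E[\partial_{i_1}\cdots\partial_{i_k}f(X)]\ \varepsilon^1_{i_1}\cdots\varepsilon^k_{i_k}.$$

**Theorem 1 (decoupling).** *Let $\mu$ be any probability measure on $\{-1,1\}^n$ satisfying (S). There is $C=C(\chi,\delta)$ such that for every Banach-valued $f$ and every $p\ge1$,*
$$\|f(X)-\mathbb Ef(X)\|_p\le\sum_{k\ge1}C^k\|Z_k(f)\|_p .$$

Condition (S) is simply this inequality for real linear $f$ and $p=2$, required for the nearby measures $\mu^u$. The theorem upgrades it to all degrees, all moments and all Banach spaces. In particular, estimates for matrix-valued Rademacher chaoses and for suprema of chaoses transfer to $\mu$.

**Theorem 2 (two-sided estimate).** *Let $\mu=\mu_{J,h}$ satisfy (S), with $0\le J\le L\,\mathrm{Id}$ and $\operatorname{Var}X_i\ge v>0$ for all $i$. For every Banach-valued $f$ of degree at most $d$ and every $p\ge1$,*
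$$\|f(X)-\mathbb Ef(X)\|_p\asymp\sum_{k=1}^d\|Z_k(f)\|_p, \tag{4}$$
*with constants depending only on $d,\chi,\delta,L,v$.*

Neither extra assumption can be dropped. For the variance, take $f=x_1$. For $L$, take two spins with $J_{12}\to\infty$ and $f=x_1-x_2$.

**Corollary 3.** *In the setting of Theorem 2, let $\tilde f(x)=\mathbb Ef(X+x)-\mathbb Ef(X)$. For all $t>0$,*
$$C^{-1}\,\mathbb P\big(\|\tilde f(\varepsilon)\|>Ct\big)\le\mathbb P\big(\|f(X)-\mathbb Ef(X)\|>t\big)\le C\,\mathbb P\big(\|\tilde f(\varepsilon)\|>t/C\big).$$
*If $f$ is real and $p\ge2$, then*
$$\|f(X)-\mathbb Ef(X)\|_p\asymp\sum_{k=1}^d\sum_{\mathcal I}\|\mathbb E\nabla^kf(X)\|_{\mathcal I,p}. \tag{5}$$
*All constants depend only on $d,\chi,\delta,L,v$.*

Since $\|A\|_{\mathcal I,p}\le p^{|\mathcal I|/2}\|A\|_{\mathcal I}$, formula (5) contains (3). It is the only statement for which we use (2).

**Corollary 4.** *Consider the nearest-neighbour ferromagnet on cubes in $\mathbb Z^D$, $D\ge2$, with free boundary condition, coupling $\beta\ge0$ and constant field $h$. Fix $d\ge1$. Then (4) holds with constants independent of the cube if and only if $h\ne0$ or $\beta<\beta_c$.*

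The next theorem concerns functions of arbitrary degree. It uses a high-temperature condition, which implies (S) for every $h$:
$$0\le J\le L\,\mathrm{Id},\qquad \operatorname{Cov}(\mu_{tJ,u})\le\chi\,\mathrm{Id}\quad\text{for all }t\in[0,1],\ u\in\mathbb R^n. \tag{H}$$

**Theorem 5 (Pisier inequality, uniformly in $p$).** *Assume (H), and let $X\sim\mu_{J,h}$ with arbitrary $h$. For every real $f$ and every $p\ge2$,*
$$\|f(X)-\mathbb Ef(X)\|_p\le 51\cdot50^{\lceil2\chi L\rceil}\,\big(\mathbb E\|\nabla f(X)\|_{\{1\},p}^p\big)^{1/p}.$$

Whether such an inequality holds under Dobrushin's condition is asked in [AKPS, §5.2]. By (1), the right side is comparable to $\|\langle\nabla f(X),\varepsilon\rangle\|_p$. For the uniform measure, Theorem 5 is therefore the scalar case of Pisier's inequality [Pi]. Dimension-free constants were known there for each fixed $p$ [Ta1, BLP, IVV] and for $p=\infty$ [Wag]. Even in that case, I know of no earlier bound uniform in both $n$ and $p$.

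Finally, it is conjectured in [AKPS, §5] that their upper bound for quadratic forms does not require nonnegative definiteness. We confirm this in its original generality.

**Theorem 6.** *Let $X$ be a centered random vector in $[-1,1]^n$ such that $\mathbb P(|g(X)-\mathbb Eg(X)|\ge t)\le2e^{-t^2/K^2}$ for all convex $1$-Lipschitz $g$ and all $t>0$. For every symmetric matrix $A$ and every $p\ge2$,*
$$\|\langle AX,X\rangle-\mathbb E\langle AX,X\rangle\|_p\le C_K\big(\|A\|_{\{1,2\},p}+\|A\|_{\{1\}\{2\},p}\big).$$

### 1.4 Examples

Condition (H) holds with dimension-free constants in the following cases.

**(a)** Dobrushin's condition $\max_i\sum_{j\ne i}|J_{ij}|\le1-\rho$ [Fö].

**(b)** The spectral condition $0\le J\le(1-\rho)\mathrm{Id}$ [BB, EKZ].

**(c)** Graphs of maximum degree $\Delta$ with coupling $\beta$, when $(\Delta-1)\tanh|\beta|<1$ [CLV, CE].

**(d)** Ferromagnets for which $\max_i\sum_j\mathbb E_{J,0}X_iX_j$ is bounded. Indeed, $0\le\operatorname{Cov}_{tJ,u}(X_i,X_j)\le\mathbb E_{tJ,0}X_iX_j\le\mathbb E_{J,0}X_iX_j$, by the FKG, Ding–Song–Sun [DSS] and Griffiths inequalities.

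Condition (S) also holds in the following cases.

**(e)** The Sherrington–Kirkpatrick model at $\beta<1/2$, with high probability, by the field-uniform Poincaré inequality of [Wan]. Theorem 2 then applies at zero field.

**(f)** Any ferromagnet, at any temperature, with $h_i\ge h_0>0$ for all $i$. Take $\delta=h_0/2$ and $|u|_\infty\le\delta$, and let $m_i(s)$ be the mean of $X_i$ in the field $h+u+(s-\delta)\mathbf 1$. On $s\ge0$ this function lies in $[0,1]$ and is concave [GHS]. Hence $\sum_j\operatorname{Cov}_{\mu^u}(X_i,X_j)=m_i'(\delta)\le1/\delta$. The covariances are nonnegative, so (S) holds with $\chi=1/\delta$.

**(g)** Measures with a log-concave generating polynomial, such as uniform spanning trees and uniform bases of matroids [AOV]. Log-concavity bounds the covariance of the indicator vector, in any field, by the diagonal matrix of its marginals. Thus Theorem 1 applies with $\chi=4$.

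Example (f) includes the low-temperature Curie–Weiss model in a weak positive field. That model is metastable and has no dimension-free Poincaré inequality, but Theorem 2 applies to it.

## 2. Convex order

For bounded random vectors in a finite-dimensional space, write $U\preceq V$ if $\mathbb E\Psi(U)\le\mathbb E\Psi(V)$ for all convex $\Psi$. We use three elementary rules.

**(C1)** We have $\mathbb E[U\mid\mathcal F]\preceq U$. The order is preserved by linear maps and by mixtures. A variable with values in $[-R,R]$ is dominated by the $\{-R,R\}$-valued variable with the same mean.

**(C2)** If $U_j\preceq a_jV$ with $a_j>0$, then $\sum_jU_j\preceq(\sum_ja_j)V$, whatever the joint law of the $U_j$. If $\mathbb EV=0$ and $0\le a\le b$, then $aV\preceq bV$.

**(C3)** Suppose $P$ is affine in each argument, $(U_j)$ are independent, $(V_j)$ are independent, and $U_j\preceq V_j$. Then $P(U_1,\dots,U_m)\preceq P(V_1,\dots,V_m)$, by replacing one argument at a time.

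The next lemma combines the Bernoulli theorem with a tensorization argument of the kind used by van Handel [vH] for Gaussian comparison.

**Lemma 7.** *Let $V$ be a finitely supported random vector in $[-s,s]^n$ with $\mathbb Ee^{\langle u,V\rangle}\le e^{s^2|u|^2/2}$ for all $u$. Then $V\preceq K_0s\,\varepsilon$, where $K_0$ is universal.*

*Proof.* Assume $s=1$. For finite $T\subset\mathbb R^n$ put $b(T)=\mathbb E\sup_{t\in T}\langle t,\varepsilon\rangle$. The Bednorz–Latała theorem [BL] gives $T\subseteq T_1+T_2$ with
$$\sup_{T_1}|t|_1\le Cb(T),\qquad\mathbb E\sup_{T_2}\langle t,G\rangle\le Cb(T).$$
Talagrand's subgaussian comparison theorem [Ta2, Theorem 2.10.11] gives $\mathbb E\sup_{T_2}\langle t,V\rangle\le C\,\mathbb E\sup_{T_2}\langle t,G\rangle$. Since $|V|_\infty\le1$, it follows that
$$\mathbb E\sup_{t\in T}\langle t,V\rangle\le K_0b(T). \tag{6}$$
The vector $\mathbf V=(V^1,\dots,V^N)$ of independent copies satisfies the same hypotheses, so (6) holds for it too.

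Let $\Psi$ be convex. For each $x$ in the support of $V$, choose an affine function $\langle t_x,\cdot\rangle-c_x\le\Psi$ with equality at $x$. Put $c=\mathbb Ec_V$, fix $\eta>0$, and let
$$T=\Big\{(t_{x_1},\dots,t_{x_N}):\ \sum_jc_{x_j}\le N(c+\eta)\Big\}.$$
Then $K_0b(T)\le N\big(\mathbb E\Psi(K_0\varepsilon)+c+\eta\big)$.

By the law of large numbers, $(t_{V^1},\dots,t_{V^N})\in T$ with probability tending to one. The variables $N^{-1}\langle t,\mathbf V\rangle$ are uniformly bounded, so
$$\liminf_{N\to\infty}N^{-1}\mathbb E\sup_{t\in T}\langle t,\mathbf V\rangle\ge\mathbb E\langle t_V,V\rangle=\mathbb E\Psi(V)+c.$$
Apply (6) and let $\eta\to0$. ∎

## 3. Proof of Theorem 1

Let $X,X'$ be independent with law $\mu$. We first show that $X-X'$ is dominated by independent signs, even after conditioning on a noisy observation of $X+X'$. An identity for Wick polynomials then lets us remove one degree at a time.

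### 3.1 The difference of two copies, given their noisy sum

**Lemma 8.** *There are $\theta\in(0,1/2)$ and $K>0$, depending only on $\chi,\delta$, with the following property. Define $Y\in\{-1,1\}^n$ by*
$$\mathbb P(Y=y\mid X,X')=\prod_i\frac{1+\theta y_i(X_i+X_i')}2 .$$
*Then, conditionally on any value of $Y$, we have $X-X'\preceq K\varepsilon$.*

*Proof.* Put $\sigma=\min\{\delta/3,\,1/(2\sqrt\chi)\}$, and let $\gamma$ be the law $N(0,\sigma^2)$ conditioned on $[-\sigma,\sigma]$. Define $a\in(0,\sigma]$ by $\cosh2a=\int\cosh(2w)\,\gamma(dw)$, and set $\theta=\frac12\tanh2a$. For signs $x,x',y$,
$$\int e^{ay(x+x')+w(x-x')}\gamma(dw)=\cosh(2a)\,\big(1+\theta y(x+x')\big), \tag{7}$$
as one checks in the two cases $x=x'$ and $x=-x'$.

Fix $y\in\{-1,1\}^n$. Let $\Lambda(u)=\log\mathbb Ee^{\langle u,X\rangle}$ and $Q=[-\sigma,\sigma]^n$. By Bayes' formula and (7),
$$\mathbb E\big[e^{\langle u,X-X'\rangle}\mid Y=y\big]=e^{H(u)-H(0)},$$
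where
$$H(u)=\log\int_Q\exp\Big(\Lambda(ay+w+u)+\Lambda(ay-w-u)-\frac{|w|^2}{2\sigma^2}\Big)\,dw .$$

For $w,u\in Q$, both arguments of $\Lambda$ lie in $[-\delta,\delta]^n$, where $\nabla^2\Lambda\le\chi\,\mathrm{Id}$ by (S). The second derivative of the exponent in a direction $(\dot w,\dot u)$ is therefore at most
$$2\chi|\dot w+\dot u|^2-\sigma^{-2}|\dot w|^2\le4\chi|\dot u|^2 .$$
So the exponent minus $2\chi|u|^2$ is concave on $Q\times Q$. Marginals of log-concave functions are log-concave (Prékopa's theorem), so $H(u)-2\chi|u|^2$ is concave on $Q$. It is also even, by the substitution $w\mapsto-w$. Hence
$$H(u)-H(0)\le2\chi|u|^2\qquad(u\in Q).$$

For general $u$, each coordinate with $|u_i|>\sigma$ contributes at most $2|u_i|\le2u_i^2/\sigma$ to $\langle u,X-X'\rangle$. Thus the conditional law of $X-X'$ satisfies the hypotheses of Lemma 7 with $s^2=4\max\{1,\chi,1/\sigma\}$. ∎

### 3.2 A recursion for Wick polynomials

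We work in the graded commutative algebra
$$\mathcal A=\mathbb R[z_1,\dots,z_n]/(z_1^2,\dots,z_n^2),$$
which has the basis $z^S=\prod_{i\in S}z_i$, $S\subseteq[n]$. Put $\ell(x)=\sum_ix_iz_i$. Then
$$e^{\ell(x)}=\prod_i(1+x_iz_i)=\sum_Sx^Sz^S$$
is affine in each $x_i$. The element $M=\mathbb Ee^{\ell(X)}$ has constant term $1$, so it is invertible. Define
$$W(x)=M^{-1}e^{\ell(x)},\qquad\Gamma_k=\ell(\varepsilon^1)\cdots\ell(\varepsilon^k),\qquad\Gamma_0=1 .$$
Let $W_k(x)$ be the part of $W(x)$ of degree $k$ in $z$. Its coefficients are the classical Wick (or Appell) polynomials of $\mu$ with distinct indices. They have degree at most $k$ in $x$.

**Proposition 9.** *There is $C=C(\chi,\delta)$ such that $W_k(X)\preceq C^k\Gamma_k$ for all $k\ge0$.*

*Proof.* The linear map $\mathcal Dz^S=|S|z^S$ is a derivation of $\mathcal A$, and $\mathcal De^{\ell(x)}=\ell(x)e^{\ell(x)}$. Therefore
$$\mathcal DW(x)=M^{-2}e^{\ell(x)}\big(\ell(x)M-\mathcal DM\big)=M^{-2}\,\mathbb E\big[\ell(x-X')\,e^{\ell(x+X')}\big]. \tag{8}$$

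Take $Y,\theta,K$ from Lemma 8. Given $X$ and $X'$, the coordinates of $Y/\theta-X-X'$ are independent, centered, and bounded by $R=2+1/\theta$. In particular,
$$\mathbb E[e^{\ell(Y/\theta)}\mid X,X']=e^{\ell(X+X')}.$$
We obtain
$$\begin{aligned}
\mathcal DW(X)&\preceq M^{-2}\,\ell(X-X')\,e^{\ell(Y/\theta)}\\
&\preceq KM^{-2}\,\ell(\varepsilon)\,e^{\ell(Y/\theta)}\\
&\preceq KM^{-2}\,\ell(\varepsilon)\,e^{\ell(X+X'+R\varepsilon')}
=K\,\ell(\varepsilon)\,e^{R\ell(\varepsilon')}\,W(X)\,W(X').
\end{aligned} \tag{9}$$
The first step holds because, by (8), the left side is the conditional expectation of the right side given $X$. The second is Lemma 8, applied given $Y$. The third is (C1) and (C3), applied given $X,X',\varepsilon$.

We also need the standard decoupling bound
$$\ell(\varepsilon)^j/j!\preceq3^j\,\Gamma_j . \tag{10}$$
For $j\ge1$, assign each index independently and uniformly to one of $j$ classes $I_1,\dots,I_j$. Only distinct indices contribute to a product in $\mathcal A$, so averaging over the assignment gives
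$$\ell(\varepsilon)^j=j^j\,\mathbb E_I\prod_{r=1}^j\ell(\mathbf 1_{I_r}\varepsilon).$$
For a fixed assignment, the vectors $\mathbf 1_{I_r}\varepsilon$ are independent and $\mathbf 1_{I_r}\varepsilon\preceq\varepsilon^r$. Now (10) follows from (C1)–(C3) and $j^j/j!\le3^j$.

Set $C=\max\{2K,6R\}$ and argue by induction, starting from $W_0=\Gamma_0=1$. The degree $k$ part of (9) reads
$$kW_k(X)\preceq K\sum_{j+a+b=k-1}\ell(\varepsilon)\,\frac{R^j\ell(\varepsilon')^j}{j!}\,W_a(X)\,W_b(X').$$
The four factors in each summand are independent. By (10), the induction hypothesis and (C3), the summand is dominated by $(3R)^jC^{a+b}\Gamma_k$. Moreover,
$$K\sum_{j+a+b=k-1}(3R)^jC^{a+b}\le KkC^{k-1}\sum_{j\ge0}2^{-j}\le kC^k .$$
Rule (C2) completes the induction. ∎

### 3.3 Conclusion

Write $f(x)=\sum_Sa_Sx^S$. Define linear maps on $\mathcal A$ by $\mathcal L_0z^S=a_S$ and $\mathcal L(b)=\mathcal L_0(Mb)$. Then $f(x)=\mathcal LW(x)$. Since $\partial_SW(x)=z^SW(x)$ and $\mathbb EW(X)=1$, we have
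$$\mathbb E\,\partial_Sf(X)=\mathcal Lz^S. \tag{11}$$
It follows that $\mathcal L\Gamma_k=Z_k(f)$. With $f_k=\mathcal LW_k$, Proposition 9 gives
$$f(X)-\mathbb Ef(X)=\sum_{k\ge1}f_k(X),\qquad f_k(X)\preceq C^kZ_k(f). \tag{12}$$
Apply the convex function $\|\cdot\|^p$ and the triangle inequality. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

Only the lower bound remains. We represent the Ising model as a mixture of product measures. In each component some spins are almost frozen, and the set of these spins is a dependent random set. Lemma 10 shows that deleting it costs only a constant factor.

We may assume that the Banach space is complex, since every real Banach space embeds isometrically in a complex one. Let $\zeta$ have independent coordinates uniform on the unit circle. We use two standard facts about multilinear polynomials.

First, if $P$ is homogeneous of degree $k$, then
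$$\|P(\varepsilon)\|_p\asymp_k\|\langle\nabla^kP,\varepsilon^1\otimes\dots\otimes\varepsilon^k\rangle\|_p\asymp_k\|P(\zeta)\|_p. \tag{13}$$
This follows from decoupling for independent variables [dlPG, Theorem 3.1.1] and the contraction principle.

Second, if $Q$ has degree at most $d$ and homogeneous parts $Q_k$, then
$$\|Q_k(\varepsilon)\|_p\le C_d\|Q(\varepsilon)\|_p. \tag{14}$$
Indeed, $Q(t\varepsilon)\preceq Q(\varepsilon)$ for $|t|\le1$, and Lagrange interpolation in $t$ recovers $Q_k(\varepsilon)$.

**Lemma 10.** *Let $P$ be multilinear and homogeneous of degree $d\ge1$. Let $B\subseteq[n]$ be a random set, with arbitrary dependence, such that $\mathbb P(i\in B)\le1/(4d)$ for each $i$. Put $P_B(x)=P(\mathbf 1_{B^c}x)$. Then*
$$\mathbb E_B\|P_B(\zeta)\|_p\ge\tfrac12\|P(\zeta)\|_p,$$
*where the norms are taken with respect to $\zeta$ only.*

*Proof.* Write $\|Q\|_*=\|Q(\zeta)\|_p$. By Jensen's inequality, enlarging $B$ can only decrease $\|P_B\|_*$. We may therefore assume that $\mathbb P(i\in B)=1/(4d)$ for all $i$.

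Write $P=\sum_{|S|=d}a_Sx^S$, and for $w\in\mathbb C$ put
$$P_{B,w}=\sum_Sw^{|S\cap B|}a_Sx^S .$$
This is a polynomial in $w$ with $P_{B,0}=P_B$. By rotation invariance, $\|P_{B,w}\|_*=\|P\|_*$ when $|w|=1$.

For $0<r<1$, the Poisson kernel $k_r$ on the circle is at least $\alpha=(1-r)/(1+r)$. With $dw$ the uniform probability measure on the circle,
$$P_{B,r}=\alpha P_B+\int(k_r(w)-\alpha)\,P_{B,w}\,dw .$$
Hence $\|P_{B,r}\|_*\le\alpha\|P_B\|_*+(1-\alpha)\|P\|_*$.

On the other hand, $\mathbb E|S\cap B|=1/4$ whenever $|S|=d$. So, as $r\to1$,
$$\mathbb E_BP_{B,r}=\Big(1-\frac{1-r}4\Big)P+O\big((1-r)^2\big).$$
Combining the two relations by the triangle inequality gives
$$\alpha\big(\|P\|_*-\mathbb E_B\|P_B\|_*\big)\le\frac{1-r}4\|P\|_*+O\big((1-r)^2\big).$$
Divide by $\alpha$ and let $r\to1$. ∎

We now use the Hubbard–Stratonovich decomposition, as in [BB]. Let $X\sim\mu_{J,h}$ and $\Sigma\ge0$. Bayes' formula gives
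$$\operatorname{Law}\big(X\mid\Sigma^{1/2}X+G=y\big)=\mu_{J-\Sigma,\ h+\Sigma^{1/2}y}. \tag{15}$$
Take $\Sigma=J$ and put $\phi=h+JX+J^{1/2}G$. Given $\phi$, the law $\pi_\phi$ of $X$ is a product measure with means $m_i=\tanh\phi_i$.

**Step 1: each spin is rarely frozen.** We have $\operatorname{Var}\phi_i\le s^2:=\chi L^2+L$. If $a=\mathbb E\phi_i>0$, Chebyshev's inequality gives
$$v\le2(1-\mathbb EX_i)=2\,\mathbb E(1-\tanh\phi_i)\le4\,\mathbb P(\phi_i<a/2)+4e^{-a}\le\frac{16s^2}{a^2}+4e^{-a}.$$
The case $a<0$ is symmetric. Thus $|\mathbb E\phi_i|\le a_0$ for some $a_0=a_0(s,v)$. Put
$$R_0=a_0+2s\sqrt d,\qquad B=\{i:|\phi_i|>R_0\},\qquad\eta=1-\tanh R_0 .$$
Then $\mathbb P(i\in B)\le1/(4d)$, and $|m_i|\le1-\eta$ for $i\notin B$.

**Step 2: the top degree.** Assume $\mathbb Ef(X)=0$, and let $P$ be the homogeneous part of $f$ of degree $d$. Fix $\phi$. The vector $m+\eta\mathbf 1_{B^c}\varepsilon$ has independent coordinates in $[-1,1]$ with means $m_i$. By (C1) and (C3),
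$$\|f(m+\eta\mathbf 1_{B^c}\varepsilon)\|_p\le\|f\|_{L_p(\pi_\phi)} .$$
The degree $d$ part of $x\mapsto f(m+\eta\mathbf 1_{B^c}x)$ is $\eta^dP_B$. By (13) and (14),
$$\|P_B(\zeta)\|_p\le C_d\,\eta^{-d}\|f\|_{L_p(\pi_\phi)}.$$
Average over $\phi$, and use Lemma 10, (13) and Jensen's inequality. Since $\nabla^df=\nabla^dP$, we get
$$\|Z_d(f)\|_p\le C_d'\,\eta^{-d}\|f(X)\|_p. \tag{16}$$

**Step 3: the lower degrees.** By (11), $f_k=0$ for $k>d$. So $g=f-f_d=\sum_{k<d}f_k$ has degree at most $d-1$.

We can write $g=\mathcal L'W$, where $\mathcal L'$ agrees with $\mathcal L$ in degrees below $d$ and vanishes in the other degrees. The computation leading to (11) shows that $\mathbb Eg(X)=0$ and that $Z_k(g)=Z_k(f)$ for $k<d$. By (12) and (16),
$$\|g(X)\|_p\le\|f(X)\|_p+C^d\|Z_d(f)\|_p\le C'\|f(X)\|_p .$$
Induction on $d$ completes the proof. ∎

## 5. Proofs of the corollaries

*Proof of Corollary 3.* Formula (5) follows from (4) and (2).

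For the tails, put $\xi=\|f(X)-\mathbb Ef(X)\|$ and $\xi'=\|\tilde f(\varepsilon)\|$. We have $\nabla^k\tilde f(0)=\mathbb E\nabla^kf(X)$ for $k\ge1$. So (4), (13) and (14) give
$$\|\xi\|_p\asymp\sum_{k=1}^d\|Z_k(f)\|_p\asymp\|\xi'\|_p\qquad(p\ge1).$$
We may assume these quantities are nonzero. By hypercontractivity of Rademacher chaoses [dlPG, §3.2], both variables satisfy $\|\cdot\|_{2p}\le A\|\cdot\|_p$ for all $p\ge 1$, with $A\ge1$ depending only on the parameters.

Put $b=2\log(2A)$. For $q\ge1$, the Markov and Paley–Zygmund inequalities give
$$\mathbb P(\xi>e\|\xi\|_{bq})\le e^{-bq}\le\mathbb P\big(\xi'>\tfrac12\|\xi'\|_q\big).$$
Also $e\|\xi\|_{bq}\le C_1\|\xi'\|_q$. There are three cases.

- If $t=C_1\|\xi'\|_q$ for some $q\ge1$, then $\mathbb P(\xi>t)\le\mathbb P(\xi'>t/(2C_1))$.
- If $t\le C_1\|\xi'\|_1$, then $\mathbb P(\xi'>t/(2C_1))\ge e^{-b}$.
- If $t\ge C_1\|\xi'\|_\infty$, then $\mathbb P(\xi>t)=0$.

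This proves the upper tail bound. Exchanging $\xi$ and $\xi'$ proves the lower one. ∎

*Proof of Corollary 4.* We may take $L=4D\beta$. Conditioning on the other spins shows that $\operatorname{Var}X_i\ge\cosh^{-2}(|h|+2D\beta)$.

If $h\neq0$, condition (S) follows from example (f) and spin-flip symmetry. If $\beta<\beta_c$, the zero-field susceptibility is finite [ABF], and example (d) applies. In both cases Theorem 2 gives (4).

If $h=0$ and $\beta\ge\beta_c$, the susceptibility of the free state is infinite [Si]. By Griffiths' inequalities, $n^{-1}\operatorname{Var}\sum_iX_i\to\infty$ as the cube grows. So (4) fails for $f=\sum_ix_i$ and $p=2$. ∎

## 6. Proof of Theorem 5

Throughout this section $p\ge2$, $q=p/(p-1)\in(1,2]$, and $N_f(x)=\|\nabla f(x)\|_{\{1\},p}$.

### 6.1 Product measures

**Lemma 11.** *For every product measure of full support on $\{-1,1\}^n$ and every real $f$, we have $\|f-\mathbb Ef\|_p\le51\|N_f\|_p$.*

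*Proof.* Let $\mathbb E_i$ and $\operatorname{Cov}_i$ denote expectation and covariance in coordinate $i$. Consider the semigroup and Dirichlet form
$$P_t=\prod_i\big(e^{-t}\mathrm{Id}+(1-e^{-t})\mathbb E_i\big),\qquad\mathcal E(f,u)=\sum_i\mathbb E\operatorname{Cov}_i(f,u).$$
Take $g>0$, and put
$$u=P_tg,\qquad w_i=\frac{\operatorname{Cov}_i(x_i,u)}{\mathbb E_iu}.$$
Then $|w_i|\le2$, and neither $w_i$ nor $\partial_if$ depends on $x_i$. Since $\operatorname{Cov}_i(f,u)=\partial_if\,w_i\,\mathbb E_iu$, the definition of $N_f$ gives
$$|\mathcal E(f,u)|=\big|\mathbb E[u\langle\nabla f,w\rangle]\big|\le\mathbb E\Big[N_f\,u\,\Big(2+\frac{|w|}{\sqrt p}\Big)\Big]. \tag{17}$$

Fix all coordinates except the $i$th. Suppose that $u$ takes the values $a\ge b>0$ with probabilities $\alpha$ and $\beta$. Then
$$|w_i|=\frac{2\alpha\beta(a-b)}{\mathbb E_iu},\qquad \mathbb E_i(u^q)\le a^{q-1}\mathbb E_iu,\qquad\mathbb E_iu\ge\alpha a.$$
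Using also the concavity of $x\mapsto x^{q-1}$, we get
$$w_i^2\,\mathbb E_i(u^q)\le4\alpha\beta(a-b)^2a^{q-2}\le\frac4{q-1}\operatorname{Cov}_i(u,u^{q-1}).$$
Since $\frac d{dt}\mathbb Eu^q=-q\,\mathcal E(u,u^{q-1})$, it follows that
$$\int_0^1\mathbb E[u^q|w|^2]\,dt\le\frac{4\|g\|_q^q}{q(q-1)}\le4p\|g\|_q^q .$$
The inequality $(2+s)^q\le8+2s^2$ for $s\ge 0$ now yields
$$\int_0^1\mathbb E\Big[u^q\Big(2+\frac{|w|}{\sqrt p}\Big)^q\Big]dt\le16\|g\|_q^q .$$
By (17) and Hölder's inequality,
$$\big|\mathbb E[(f-P_1f)g]\big|=\Big|\int_0^1\mathcal E(f,P_tg)\,dt\Big|\le16\|N_f\|_p\|g\|_q .$$

This extends to $g\ge0$ by continuity. Splitting a general $g$ into its positive and negative parts gives $\|f-P_1f\|_p\le32\|N_f\|_p$.

Finally, $\nabla P_kf=e^{-k}P_k\nabla f$, so $\|N_{P_kf}\|_p\le e^{-k}\|N_f\|_p$. Apply the last bound to $P_kf$ and sum over integers $k\ge0$. The resulting constant is $32/(1-e^{-1})<51$. ∎

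### 6.2 Conservation of $L_p$ oscillation

The next lemma is an $L_p$ counterpart of the conservation of variance and entropy under localization [BB, CE]. Its constant does not depend on $p$.

**Lemma 12.** *Let $X$ take values in $\{-1,1\}^n$, let $\Sigma\ge0$, and put $U=\Sigma^{1/2}X+G$. Let $\rho_y$ be the law of $X$ given $U=y$. Suppose that $\Sigma^{1/2}\operatorname{Cov}(\rho_y)\Sigma^{1/2}\le\frac12\mathrm{Id}$ for all $y$. Then every real $f$ satisfies*
$$\|f(X)-\mathbb Ef(X)\|_p\le50\,\big\|f(X)-\mathbb E[f(X)\mid U]\big\|_p .$$

*Proof.* Put
$$\psi(y)=\log\mathbb E\exp\big(\langle y,\Sigma^{1/2}X\rangle-\tfrac12\langle\Sigma X,X\rangle\big).$$
The hypothesis says that $\nabla^2\psi\le\frac12\mathrm{Id}$. The law $\nu$ of $U$ has density proportional to $e^{\psi(y)-|y|^2/2}$, so it is $\frac12$-strongly log-concave.

Let $g(y)=\int f\,d\rho_y$ and $\omega(y)=\|f-g(y)\|_{L_p(\rho_y)}$. We must show that $\|f(X)-\mathbb Ef(X)\|_p\le50\|\omega\|_{L_p(\nu)}$.

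For $\Delta\in\mathbb R^n$, the bound on $\nabla^2\psi$ gives
$$\int\Big(\frac{d\rho_{y+\Delta}}{d\rho_y}\Big)^qd\rho_y=e^{\psi(y+q\Delta)-q\psi(y+\Delta)+(q-1)\psi(y)}\le e^{q(q-1)|\Delta|^2/4}.$$
Put $r=2\sqrt p$. Since $(q-1)p=q\le2$, Hölder's inequality gives
$$|g(y+\Delta)-g(y)|\le e^2\omega(y)\qquad\text{for }|\Delta|\le r. \tag{18}$$

Subtract a constant from $f$ so that $g$ has median $0$ under $\nu$. Let $\underline g(y)=\min_{|\Delta|\le r}g(y+\Delta)$. For $t\ge0$, the $r$-neighbourhood of $\{\underline g>t\}$ is contained in $\{g>t\}$, and the latter set has measure at most $1/2$.

Let $\Phi$ be the standard normal distribution function. The Bakry–Ledoux isoperimetric inequality [BaL] states that the $r$-neighbourhood $A^r$ of a Borel set $A$ satisfies
$$\Phi^{-1}(\nu(A^r))\ge\Phi^{-1}(\nu(A))+r/\sqrt2 .$$
Moreover, $\Phi(a-s)\le e^{-s^2/2}\Phi(a)$ for $a\le0\le s$. Therefore
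$$\nu(\underline g>t)\le e^{-p}\,\nu(g>t)\qquad(t\ge0).$$
Integrating in $t$ gives $\|\underline g_+\|_p\le e^{-1}\|g_+\|_p$.

By (18), $g_+\le\underline g_++e^2\omega$. Hence
$$\|g_+\|_p\le\frac{e^2}{1-e^{-1}}\|\omega\|_p\le12\|\omega\|_p.$$
The same bound holds for the negative part of $g$. Thus $\|f(X)\|_p\le\|\omega\|_p+\|g\|_p\le25\|\omega\|_p$. Centering costs at most a factor $2$. ∎

### 6.3 Conclusion

Let $m=\lceil2\chi L\rceil$ and $\Sigma=J/m$. We show by induction on $j\le m$ that every measure $\mu_{j\Sigma,u}$, $u\in\mathbb R^n$, satisfies
$$\|f-\mathbb Ef\|_p\le51\cdot50^j\|N_f\|_p .$$
The case $j=0$ is Lemma 11.

For $j\ge1$, formula (15) shows that the conditional laws in Lemma 12 are $\rho_y=\mu_{(j-1)\Sigma,\,u+\Sigma^{1/2}y}$. By (H), they satisfy the hypothesis of that lemma. Apply the lemma, apply the induction hypothesis to each $\rho_y$, and integrate the $p$th powers over $y$. The case $j=m$ is Theorem 5. ∎

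## 7. Proof of Theorem 6

Assume $A\neq0$, and put $m=\|A\|_{\{1,2\},p}+\|A\|_{\{1\}\{2\},p}$. We find $O(p)$ coordinates outside which the Hanson–Wright inequality gives the required bound.

Suppose that $Q\ge0$, $Q_{ii}\le1$ and $\operatorname{tr}Q\le p$. Grothendieck's inequality, applied to the matrix $(a_{ij}\sqrt{Q_{ii}Q_{jj}})$, gives $|\operatorname{tr}AQ|\le2m$. These constraints on $Q$ are strictly feasible. Semidefinite duality therefore gives $w^\pm\in\mathbb R_+^n$ and $\lambda^\pm\ge0$ with
$$\pm A\le\operatorname{diag}(w^\pm)+\lambda^\pm\mathrm{Id},\qquad\sum_iw_i^\pm+p\lambda^\pm\le2m .$$

Let $I$ consist of the indices with $\max(w_i^+,w_i^-)>m/p$, together with the indices of the $\min(\lfloor p\rfloor,n)$ longest rows of $A$. Then
$$|I|\le5p,\qquad\|A_{I^c\times I^c}\|_{\rm op}\le3m/p,\qquad\|A_{I^c\times I^c}\|_{\rm HS}\le Cm/\sqrt p .$$
The last bound is (1), applied to the vector of row lengths. We estimate the blocks of $\langle AX,X\rangle$ separately.

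*The block $I\times I$.* The vector $\mathbf 1_IX/\sqrt5$ is admissible in the definition of $\|A\|_{\{1\}\{2\},p}$. So this block is at most $5m$ in absolute value.

*The block $I^c\times I^c$.* Under the hypotheses of the theorem, Adamczak's Hanson–Wright inequality [Ad] gives, for every matrix $A'$,
$$\|\langle A'X,X\rangle-\mathbb E\langle A'X,X\rangle\|_p\le C_K\big(\sqrt p\,\|A'\|_{\rm HS}+p\|A'\|_{\rm op}\big).$$
For $A'=A_{I^c\times I^c}$, the right side is at most $C_K'm$.

*The mixed blocks.* For any vector $a$, bound the terms of $\langle a,X\rangle$ with the $\lfloor p\rfloor$ largest coefficients pointwise, and use subgaussianity for the rest. By (1), this gives $\|\langle a,X\rangle\|_p\le C_K\|a\|_{\{1\},p}$.

A linear function of $X_I\in[-1,1]^I$ is bounded in absolute value by its maximum over the $2^{|I|}$ vertices. Bounding the $p$th power of this maximum by a sum, we obtain
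$$\begin{aligned}
\|\langle A_{I^c\times I}X_I,X_{I^c}\rangle\|_p&\le2^{|I|/p}\max_{x\in\{-1,1\}^I}\|\langle A_{I^c\times I}\,x,X_{I^c}\rangle\|_p\\
&\le32\,C_K\max_x\|A_{I^c\times I}\,x\|_{\{1\},p}\le32\sqrt5\,C_Km .
\end{aligned}$$
Centering and adding the blocks proves the theorem. ∎

## References

- [Ad] R. Adamczak, A note on the Hanson–Wright inequality for random vectors with dependencies, *Electron. Commun. Probab.* 20 (2015).
- [AKPS] R. Adamczak, M. Kotowski, B. Polaczyk, M. Strzelecki, A note on concentration for polynomials in the Ising model, *Electron. J. Probab.* 24 (2019); arXiv:1809.03187.
- [AL] R. Adamczak, R. Latała, Tail and moment estimates for chaoses generated by symmetric random variables with logarithmically concave tails, *Ann. Inst. H. Poincaré Probab. Stat.* 48 (2012).
- [APS] R. Adamczak, B. Polaczyk, M. Strzelecki, Modified log-Sobolev inequalities, Beckner inequalities and moment estimates, *J. Funct. Anal.* 282 (2022).
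- [AW] R. Adamczak, P. Wolff, Concentration inequalities for non-Lipschitz functions with bounded derivatives of higher order, *Probab. Theory Related Fields* 162 (2015).
- [ABF] M. Aizenman, D. Barsky, R. Fernández, The phase transition in a general class of Ising-type models is sharp, *J. Stat. Phys.* 47 (1987).
- [AOV] N. Anari, S. Oveis Gharan, C. Vinzant, Log-concave polynomials I, *Duke Math. J.* 170 (2021).
- [BaL] D. Bakry, M. Ledoux, Lévy–Gromov's isoperimetric inequality for an infinite dimensional diffusion generator, *Invent. Math.* 123 (1996).
- [BB] R. Bauerschmidt, T. Bodineau, A very simple proof of the LSI for high temperature spin systems, *J. Funct. Anal.* 276 (2019).
- [BL] W. Bednorz, R. Latała, On the boundedness of Bernoulli processes, *Ann. of Math.* 180 (2014).
- [BLP] L. Ben Efraim, F. Lust-Piquard, Poincaré type inequalities on the discrete cube and in the CAR algebra, *Probab. Theory Related Fields* 141 (2008).
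- [CE] Y. Chen, R. Eldan, Localization schemes: a framework for proving mixing bounds for Markov chains, FOCS 2022.
- [CLV] Z. Chen, K. Liu, E. Vigoda, Rapid mixing of Glauber dynamics up to uniqueness via contraction, FOCS 2020.
- [DDK] C. Daskalakis, N. Dikkala, G. Kamath, Concentration of multilinear functions of the Ising model with applications to network data, NeurIPS 2017.
- [dlPG] V. de la Peña, E. Giné, *Decoupling: From Dependence to Independence*, Springer, 1999.
- [DSS] J. Ding, J. Song, R. Sun, A new correlation inequality for Ising models with external fields, *Probab. Theory Related Fields* 186 (2023).
- [EKZ] R. Eldan, F. Koehler, O. Zeitouni, A spectral condition for spectral gap: fast mixing in high-temperature Ising models, *Probab. Theory Related Fields* 182 (2022).
- [Fö] H. Föllmer, A covariance estimate for Gibbs measures, *J. Funct. Anal.* 46 (1982).
- [GLP] R. Gheissari, E. Lubetzky, Y. Peres, Concentration inequalities for polynomials of contracting Ising models, *Electron. Commun. Probab.* 23 (2018).
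- [GSS1] F. Götze, H. Sambale, A. Sinulis, Higher order concentration for functions of weakly dependent random variables, *Electron. J. Probab.* 24 (2019).
- [GSS2] F. Götze, H. Sambale, A. Sinulis, Concentration inequalities for bounded functionals via log-Sobolev-type inequalities, *J. Theoret. Probab.* 34 (2021).
- [GHS] R. Griffiths, C. Hurst, S. Sherman, Concavity of magnetization of an Ising ferromagnet in a positive external field, *J. Math. Phys.* 11 (1970).
- [vH] R. van Handel, On the subgaussian comparison theorem, arXiv:2512.18588.
- [Hi] P. Hitczenko, Domination inequality for martingale transforms of a Rademacher sequence, *Israel J. Math.* 84 (1993).
- [IVV] P. Ivanisvili, R. van Handel, A. Volberg, Rademacher type and Enflo type coincide, *Ann. of Math.* 192 (2020).
- [La1] R. Latała, Tail and moment estimates for some types of chaos, *Studia Math.* 135 (1999).
- [La2] R. Latała, Estimates of moments and tails of Gaussian chaoses, *Ann. Probab.* 34 (2006).
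- [Me] R. Meller, Moment estimates for chaoses with regular moment growth, arXiv:2610.05829.
- [Pi] G. Pisier, Probabilistic methods in the geometry of Banach spaces, Lecture Notes in Math. 1206, Springer, 1986.
- [Si] B. Simon, Correlation inequalities and the decay of correlations in ferromagnets, *Comm. Math. Phys.* 77 (1980).
- [Ta1] M. Talagrand, Isoperimetry, logarithmic Sobolev inequalities on the discrete cube, and Margulis' graph connectivity theorem, *Geom. Funct. Anal.* 3 (1993).
- [Ta2] M. Talagrand, *Upper and Lower Bounds for Stochastic Processes*, 2nd ed., Springer, 2021.
- [Wag] R. Wagner, Notes on an inequality by Pisier for functions on the discrete cube, Lecture Notes in Math. 1745, Springer, 2000.
- [Wan] S. Wang, Optimal mixing of Glauber dynamics for the Sherrington–Kirkpatrick model at $\beta<1/2$, arXiv:2608.22159.
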